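\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cm}{\mathcal C_{\max}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}

\title{Unusually large components in rank-one random graphs\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that the random graph with edge probabilities $1-e^{-w_iw_j/n}$ has an unusually large component with exactly, or at least, $k$ vertices. A single saddle point formula holds from $k\gg n^{2/3}$ up to linear sizes, and below, at and above criticality. The main theorem makes no moment assumption on the weights. With equal weights it sharpens the bounds of De Ambroggio and Roberts for $G(n,p)$ and extends the range of the asymptotics of Pittel and Roberts. The main tool is an estimate for the probability that the graph is connected, whose error is uniform over all weights.
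\end{abstract}

\section{Introduction}

Given positive weights $w_1,\dots,w_n$, which may depend on $n$, let $G(w)$ be the random graph on $[n]$ in which each pair $ij$ is independently an edge with probability $1-e^{-w_iw_j/n}$. This is the rank-one model \cite{Al,NR}, and equal weights give the Erd\H{o}s-R\'enyi graph $G(n,p)$. We write $|\Cm|$ for the number of vertices in a largest component, and $C(v)$ for the component of the vertex $v$. Let $s_*$ be the largest non-negative solution of $ns=\sum_iw_i(1-e^{-sw_i})$, and put
\[k_*=\sum_i(1-e^{-s_*w_i}).\]
Then $k_*>0$ exactly when $\sum_iw_i^2>n$. Under standard assumptions on the weights, $k_*$ is the approximate size of the giant component \cite{BJR}.

For $G(n,p)$ with $p=1/n+\lambda n^{-4/3}$, De Ambroggio and Roberts \cite[Theorem 1.1]{DR} proved that
\begin{equation}\label{DR}
\P(|\Cm|>An^{2/3})\asymp \frac{n^{1/3}}{A}\,\P(|C(v)|>An^{2/3})\asymp A^{-3/2}e^{-A(A-2\lambda)^2/8}
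\end{equation}
when $A_0\le A=o(n^{1/30})$ and $|\lambda|\le A/3$. By enumeration, Roberts \cite{Ro}, extending Pittel \cite{Pi}, had obtained the constant factor for $1\ll A\ll n^{1/12}$. Both \cite{DR} and \cite{Ro} raise the problem of treating other models. For unequal weights, the results that we know of give bounds, logarithmic asymptotics, or tails of a scaling limit; see Section \ref{related}.

Our result improves on \eqref{DR} in three ways:
\begin{itemize}
\item it applies to weights with no upper bound, moment condition or limiting distribution;
\item it has relative error $o(1)$, for point probabilities as well as tails;
\item it reaches components of linear size, and the graph need not be near-critical.
\end{itemize}
To state it, let $k_*<k<n$ and define
\begin{equation}\label{F}
F(s,\beta,\theta)=\sum_{i=1}^n\log\Big(e^{-sw_i}+(1-e^{-sw_i})e^{\beta+\theta w_i}\Big)-\beta k-n\theta s .
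\end{equation}
By Lemma \ref{saddle} below, $F$ has exactly one critical point $(s,\beta,\theta)$ in $(0,\infty)^3$. At this point define $J$, $\Delta$, $\pi_i$ and $\rho$ by
\begin{equation}\label{defs}
J=-F,\qquad \Delta=\frac{|\det\nabla^2F|}{n^2},\qquad
\frac{\pi_i}{1-\pi_i}=e^{\beta+\theta w_i}(e^{sw_i}-1),\qquad
\rho=1-\frac1n\sum_i\frac{\pi_iw_i^2}{e^{sw_i}-1}.
\end{equation}
Our standing assumption is that, for some fixed $\delta\in(0,1)$,
\begin{equation}\label{H}
\text{at least $k+\delta n$ of the weights satisfy $w_i\ge\delta$.}
\end{equation}
For example, this holds if all weights are at least $\delta$ and $k\le(1-\delta)n$.

\begin{thm}\label{main}
Suppose that the weights and the integers $k=k(n)$ satisfy \eqref{H}, that $k/n^{2/3}\to\infty$, and that $k\ge(1+\delta)k_*$. Then as $n\to\infty$, uniformly in $v\in[n]$,
\begin{align*}
\text{(a)}&& \P(|C(v)|=k)&\sim\pi_v\,\frac{\rho\, e^{-J}}{\sqrt{2\pi\Delta}},&
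\P(|C(v)|\ge k)&\sim\frac{\pi_v}{1-e^{-\beta}}\,\frac{\rho\, e^{-J}}{\sqrt{2\pi\Delta}},\\
\text{(b)}&& \P(|\Cm|=k)&\sim\frac{\rho\, e^{-J}}{\sqrt{2\pi\Delta}},&
\P(|\Cm|\ge k)&\sim\frac{1}{1-e^{-\beta}}\,\frac{\rho\, e^{-J}}{\sqrt{2\pi\Delta}}.
\end{align*}
\end{thm}

The same formulae remain true as $k$ approaches $k_*$. For power-law weights they also hold below $n^{2/3}$, down to the scale $n^{1-\alpha}$ of the critical components \cite{BHL}.

\begin{thm}\label{edge}
Suppose that \eqref{H} holds, $k>k_*$ and $J\to\infty$. Then (a) and (b) of Theorem \ref{main} hold in each of the following cases:
\begin{enumerate}[(i)]
\item $k/(n\log n)^{2/3}\to\infty$;
\item $k/n^{2/3}\to\infty$ and $\max_iw_i=o(\sqrt k)$;
\item $w_i\asymp(n/i)^\alpha$ for a fixed $\alpha\in(1/3,1/2)$, and $k/n^{1-\alpha}\to\infty$.
\end{enumerate}
In each case, $J\to\infty$ is automatic if $k\ge(1+\delta)k_*$.
\end{thm}

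Expanding the saddle point shows that the Erd\H{o}s-R\'enyi asymptotic is universal, constant included, when the third moment is bounded. Write $m_r=n^{-1}\sum_iw_i^r$.

\begin{cor}\label{univ}
Suppose that $m_2=1+\lambda n^{-1/3}\to1$, $m_3=O(1)$, $A\to\infty$ and $A^4m_4=o(n^{1/3})$. Put $a=Am_3^{1/3}/m_1$ and $\ell=\lambda m_3^{-2/3}$, and suppose that $-a/\delta\le\ell\le(1/2-\delta)a$. Then, uniformly in $v$,
\[\P(|\Cm|>An^{2/3})\sim\frac{m_1n^{1/3}}{Aw_v}\,\P(|C(v)|>An^{2/3})\sim\frac{4a^{1/2}\,e^{-a(a-2\ell)^2/8}}{\sqrt{2\pi}\,(a-2\ell)(3a-2\ell)}.\]
\end{cor}

Since $A$ may grow arbitrarily slowly, equal weights give \eqref{DR}. For larger $A$ the cubic exponent is no longer correct. Indeed, when all $w_i^2=c$ and $x=k/n$, our quantities are $\pi_v=x$, $\Delta=nx(1-x)$, $\beta=\partial J/\partial k$,
\[\rho=1-\frac{cx}{e^{cx}-1}\qquad\text{and}\qquad J=nx\log\frac{x}{1-e^{-cx}}+n(1-x)\log\frac{1-x}{e^{-cx}}.\]
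For $c=1$ and $k=An^{2/3}$ this gives $J=A^3/8+A^4/(12n^{1/3})+O(A^5n^{-2/3})$. So the upper limit on $A$ in Corollary \ref{univ} cannot be relaxed in general.

The factor $\rho$ comes from the following estimate, which has no hypotheses. Let $\nu(y)=y-y^2/(e^y-1)$.

\begin{thm}\label{conn}
Let $x_1,\dots,x_l>0$ have sum $1$, and let $t>0$. Let $P(x,t)$ be the probability that the graph on $[l]$ with independent edges of probabilities $1-e^{-tx_ix_j}$ is connected. Then, with $N=\sum_i\nu(tx_i)$ and an absolute implied constant,
\[P(x,t)=\frac{N+O(1+N^{7/8})}{t}\prod_{i=1}^l(1-e^{-tx_i}).\]
\end{thm}

We do not treat $k=n-o(n)$, or $k=O(n^{2/3})$ outside case (iii). We also leave open the corner in which simultaneously $k\sim k_*$, $k=O((n\log n)^{2/3})$ and some weight has order at least $\sqrt k$, again outside case (iii).

\medskip
\textbf{Structure of the paper}. Section \ref{ballotsec} proves Theorem \ref{conn}. Section \ref{saddlesec} collects the properties of the critical point of $F$. Theorems \ref{main} and \ref{edge} are proved together in Section \ref{proofsec}, and Corollary \ref{univ} in Section \ref{corsec}.

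\medskip
\textbf{Notation}. Let $[n]=\{1,\dots,n\}$ and $w(S)=\sum_{i\in S}w_i$. The positive constants $c,C$ may vary between occurrences. They are absolute in Section \ref{ballotsec}, and elsewhere depend only on the constants in the hypotheses. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The centred normal density of variance $b$ is $\varphi_b$, and $\varphi=\varphi_1$. From Section \ref{saddlesec} onwards, $n$ is large.

\subsection{Related work}\label{related}

Logarithmic asymptotics for component sizes in $G(n,p)$ are due to O'Connell \cite{OC}, Puhalskii \cite{Pu}, and Andreis, Bet and Phalempin \cite{ABP}. An analogue of \eqref{DR} for percolation on random regular graphs appears in \cite{DR2}.

For critical rank-one graphs, De Ambroggio and Pachon \cite{DP} give upper bounds. Bhamidi, Budhiraja and Ray \cite[Theorem 1.3]{BBR} recently obtained the exponent $(1/8+o(1))A^3$ for the largest component weight, uniformly over a class of weights in which each vertex is negligible. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} prove a large deviation principle at linear scale, for kernels that need not have rank one.

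The closest result to ours is that of van der Hofstad, Kliem and van Leeuwaarden \cite{HKL}. They find sharp tails for critical power-law weights after first letting $n\to\infty$. Theorem \ref{edge}(iii) is a counterpart for finite $n$, and our exponential tilt extends theirs by a second parameter which counts vertices.

Stepanov studied the connectedness of the weighted graph in \cite{St1}. In \cite{St2} he proved the asymptotic formula of Theorem \ref{conn} for equal weights with $t/l$ bounded below. The reduction of connectedness to a ballot problem is used for equal weights by van der Hofstad and Spencer \cite{HS} and by Chinyaev and Shklyaev \cite{CS}. We use it only for a crude bound, which we then improve by means of Aldous's multiplicative coalescent \cite{Al}. The passage from expected component counts to $\Cm$ follows the plan of \cite{Pi,Ro}.

\section{Ballot estimates and connection probabilities}\label{ballotsec}

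In the setting of Theorem \ref{conn}, write
\[y_i=tx_i,\qquad b_i=\frac1{e^{y_i}-1},\qquad \Pi=\prod_i(1-e^{-y_i}),\qquad B_r=\sum_ix_i^rb_i,\]
so that $N=t(1-tB_2)$. The function $y/(e^y-1)$ is convex and decreases from $1$ to $0$. It follows that
\begin{equation}\label{nu}
\nu\text{ is increasing},\qquad \nu(y)/y^2\text{ is decreasing},\qquad \nu(y)\asymp\min(y,y^2).
\end{equation}
Using also $y^4/(e^y-1)\le C_0\nu(y)$ for an absolute constant $C_0$, we get
\begin{equation}\label{B}
(e^t-1)^{-1}\le B_2\le t^{-1},\qquad B_4\le C_0t^{-3}(1-tB_2).
\end{equation}
We need the following classical ballot theorem.

\begin{thm}[Tak\'acs \cite{Ta}]\label{takacs}
If $U_1,\dots,U_l$ are independent and uniform on $[0,L]$, and $a_1,\dots,a_l\ge0$, then
\[\P\Big(\exists u\in[0,L]:\sum_ia_i\ind_{\{U_i\le u\}}>u\Big)=\min\Big(1,\frac1L\sum_ia_i\Big).\]
\end{thm}

It gives a lower bound which is accurate when most of the mass is on vertices of large degree.

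\begin{lem}\label{crude}
For all $x$ and $t$ we have $P\ge\Pi\,(1-4(tB_2)^{1/4})$.
\end{lem}

\begin{proof}
Let $\eta=\sum_ix_ie^{-y_i/4}$. By Jensen's inequality, $\eta^4\le\sum_ix_ie^{-y_i}\le tB_2$. It therefore suffices to prove $P\ge(1-3\eta)\Pi$ when $\eta\le1/4$.

Let $x_1$ be the largest mass, and let $E_i$, $i\ge2$, be independent exponential variables of rates $y_i$. Explore from vertex $1$, spending time $x_j$ on each discovered vertex $j$, and let $i$ be discovered at time $E_i$ if the exploration is still running. By lack of memory this generates the component of $1$. Thus, with $X(u)=x_1+\sum_{i\ge2}x_i\ind_{\{E_i\le u\}}$, we have $P=\P(X(u)\ge u\ \forall u\le1)$. The event that all $E_i\le1$ has probability at least $\Pi$. We bound the conditional probability, given this event, that $X(u)<u$ for some $u\le1$.

Without conditioning, $\exp(-t(X(u)-u)/4)$ has drift equal to its value times
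\[\frac t4-\sum_{i\ge2:\,E_i>u}y_i(1-e^{-y_i/4})\le t\Big(\frac14-(1-X(u))+\eta\Big).\]
So it is a supermartingale until $X$ exceeds $1/2$. By optional stopping, the probability that $X(u)<u$ for some $u\le1/2$ is at most $e^{-y_1/4}\le\eta$. The conditioning makes the $E_i$ stochastically smaller, so this bound persists.

Under the conditioning, $X(1-u)<1-u$ means that $\sum_{i\ge2}x_i\ind_{\{1-E_i<u\}}>u$. Given $T=\{i:E_i>1/2\}$, the variables $1-E_i$, $i\in T$, are independent with increasing densities on $[0,1/2]$, so they dominate uniform variables. By Theorem \ref{takacs}, the probability of this failure for some $u\le1/2$ is at most $2\,\E\sum_{i\in T}x_i\le2\sum_ix_ie^{-y_i/2}\le2\eta$.
\end{proof}

As $t$ increases, the component masses form a Markov chain on a finite state space, with generator
\[\mathcal LU(x)=\sum_{i<j}x_ix_j\big(U(x^{ij})-U(x)\big),\]
where $x^{ij}$ is obtained by merging $x_i$ and $x_j$. Put $\cD=\partial_t-\mathcal L$. The backward equation is $\cD P=0$. The formula $U_t=e^{(t-t_0)\mathcal L}U_{t_0}+\int_{t_0}^te^{(t-u)\mathcal L}\cD U_u\d u$ gives a comparison principle: if, for every $x$, we have $U\ge P$ at time $t_0$ and $\cD U\ge0$ afterwards, then $U\ge P$ for all $t\ge t_0$. The same is true with all three inequalities between functions reversed.

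The next lemma shows that $\Pi(1-tB_2)$ almost solves the backward equation.

\begin{lem}\label{gen}
We have $\cD\Pi=\Pi B_2$ and $\cD(\Pi B_2)=-\Pi B_4$. Hence $\cD(\Pi(1-tB_2))=t\Pi B_4$.
\end{lem}

\begin{proof}
Merging $i$ and $j$ multiplies $\Pi$ by $1+b_i+b_j$. So $\mathcal L\Pi=\Pi\sum_ix_ib_i(1-x_i)$, while $\partial_t\Pi=\Pi\sum_ix_ib_i$. This proves the first identity.

Next write $\Pi B_2=\sum_iT_i$, where $T_i=\Pi x_i^2b_i=x_i^2e^{-y_i}\prod_{j\ne i}(1-e^{-y_j})$. Then $\partial_tT_i=T_i(-x_i+\sum_{j\ne i}x_jb_j)$. Mergers not involving $i$ change $T_i$ at rate $T_i\sum_{j\ne i}x_jb_j(1-x_i-x_j)$. A merger of $i$ and $j$ replaces $T_i+T_j$ by $\Pi(x_i+x_j)^2b_ib_j$. Therefore
\[\cD(\Pi B_2)=\sum_iT_i\Big(-x_i+x_i(1-x_i)+\sum_{j\ne i}x_jb_j(x_i+x_j)\Big)-\Pi\sum_{i<j}x_ix_j(x_i+x_j)^2b_ib_j.\]
The terms containing $b_ib_j$ cancel, leaving $-\sum_ix_i^2T_i=-\Pi B_4$.
\end{proof}

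\begin{proof}[Proof of Theorem \ref{conn}]
The function $U=\Pi/(1-e^{-t})$ tends to $\ind_{\{l=1\}}=P(x,0)$ as $t\downarrow0$, and $\cD U=U(B_2-(e^t-1)^{-1})\ge0$ by \eqref{B}. So $P\le\Pi/(1-e^{-t})$. Now fix $t_0>0$. The function $\Pi(1-(t-t_0)B_2)/(1-e^{-t_0})$ is at least $P$ at time $t_0$, and by Lemma \ref{gen} its image under $\cD$ is non-negative afterwards. Hence
\[tP/\Pi\le(N+t_0)/(1-e^{-t_0})\]
for $t\ge t_0$. This also holds for $t<t_0$, because $t/(1-e^{-t})$ is increasing. Taking $t_0=1+\sqrt N$ proves the upper bound.

For the lower bound let $\eps\in(0,1/3]$, $t_0=\eps^{-4}$ and
\[\phi(t)=1-3\eps-C_0\int_{t_0}^t\frac{u+\eps^{-7}}{u^3}\d u,\qquad U=\phi(t)\Pi(1-tB_2)-\eps^{-7}\Pi B_2 .\]
For $t\ge t_0$ we have $1-C\eps\le\phi(t)\le1$. Since $4z^{1/4}\le3\eps+\eps^{-3}z$ for $z\ge0$, Lemma \ref{crude} gives $U\le P$ at time $t_0$. For $t\ge t_0$, by \eqref{B},
\[\cD U=\Pi\big(\phi'(t)(1-tB_2)+(t\phi(t)+\eps^{-7})B_4\big)\le0.\]
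So $tP/\Pi\ge(1-C\eps)N-\eps^{-7}$ for $t\ge t_0$. For $t<t_0$ this is trivial, since $N\le t$. Take $\eps=N^{-1/8}$ if $N\ge3^8$; for smaller $N$ there is nothing to prove.
\end{proof}

\section{The saddle point}\label{saddlesec}

At a point $(s,\beta,\theta)\in[0,\infty)^3$, define $\pi_i$ as in \eqref{defs}, and put
\[q_i=1-e^{-sw_i},\qquad z_i=e^{\beta+\theta w_i},\qquad \xi_i=(1-\pi_i)(z_i-1),\qquad g_i=\pi_i(1-\pi_i).\]
Then
\begin{equation}\label{basic}
q_i\le\pi_i=q_i(1+\xi_i)\le q_iz_i,\qquad e^{-sw_i}/z_i\le1-\pi_i\le e^{-sw_i},
\end{equation}
and the partial derivatives of $F$ are
\[F_\beta=\sum_i\pi_i-k,\qquad F_\theta=\sum_iw_i\pi_i-ns,\qquad F_s=\sum_iw_i\xi_i-n\theta.\]
We will often use the fact that multiplying the odds of a Bernoulli variable by $e^u$ changes its variance by a factor between $e^{-|u|}$ and $e^{|u|}$.

\begin{lem}\label{saddle}
Let $0<k<n$. Then $F$ has a critical point in $(0,\infty)^3$ if and only if $k>k_*$, and this point is unique.
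\end{lem}

\begin{proof}
On $[0,\infty)^3$, $F$ is concave in $s$ and convex in $(\beta,\theta)$. Let $k>k_*$. By the minimax theorem, $F$ has a saddle point on $[0,m_1]\times[0,L]^2$. Its value is at most $0$, since $F(s,0,0)=0$. At $s=km_1/n$ we have $F=\sum_i(\log(1-q_i+q_iz_i)-\frac kn\log z_i)$, which tends to infinity with $\beta+\theta$. So for large $L$ the saddle point has $\beta,\theta<L$. Hence $F_\beta,F_\theta\ge0$ there, with equality when the corresponding variable is positive. These inequalities force $0<s<m_1$, so $F_s=0$.

If $\theta=0$, then $F_s=0$ gives $\beta=0$ and $\pi_i=q_i$. Then $F_\theta\ge0$ gives $s\le s_*$, and $F_\beta\ge0$ gives $k\le k_*$, a contradiction. So $\theta>0$ and $F_\theta=0$. The strictly convex function
\begin{equation}\label{chi}
\chi(u)=\sum_iw_i(1-\pi_i)(e^{\beta+uw_i}-1)-nu
\end{equation}
satisfies $\chi(\theta)=F_s=0$ and $\chi(\theta+s)=F_s+F_\theta=0$. Thus $\chi(0)>0$, which means that $\beta>0$, and so $F_\beta=0$.

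Conversely, at a positive critical point $\pi_i>q_i$, so $s>s_*$ and $k>k_*$. Any such point is a saddle point on $[0,\infty)^3$, and saddle points form a product set. Strict concavity in $s$ and strict convexity in $(\log z_i)_i$ then determine $s$ and all the $z_i$. Finally $F_s=0$ determines $\theta$.
\end{proof}

From now on \eqref{H} holds, $k>k_*$, and $(s,\beta,\theta)$ is the critical point. Let
\[V=\sum_ig_iw_i^2,\qquad V(b)=\sum_{i:\,w_i\le b}g_iw_i^2,\qquad M=\sum_iw_i^2\xi_i.\]

\begin{lem}\label{est}
\begin{enumerate}[(a)]
\item $\delta^2k\le ns\lesssim k$.
\item There is a set $\mathcal B$ of at least $\delta n/2$ vertices on which $w_i\asymp z_i\asymp1-\pi_i\asymp1$ and $g_i\asymp k/n$. In particular $\beta,\theta\lesssim1$.
\item $ns^2\rho=\sum_i\pi_i\nu(sw_i)$, and $k\lesssim V\le\sum_i\pi_iw_i\min(w_i,1/s)\asymp n\rho\le n$.
\item $\beta\lesssim\theta$ and $\theta(n\rho+M)\lesssim n\beta$.
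\item $J\le\beta k$, and $\sum_iq_i(1-q_i)\min(1,\log z_i)^2\lesssim J\le\sum_ig_iz_i(\log z_i)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $k\ge\sum q_i\ge(k+\delta n)(1-e^{-\delta s})$, so $e^{\delta s}\le1+k/(\delta n)$. Since $\pi_i$ increases with $w_i$, Chebyshev's sum inequality gives $ns=\sum\pi_iw_i\ge km_1\ge\delta^2k$.

(b) Take the vertices with $w_i\ge\delta$ and $\pi_i\le k/(k+\delta n/2)$. There are at least $\delta n/2$ of them, by \eqref{H} and $\sum\pi_i=k$. They satisfy $z_isw_i\le\pi_i/(1-\pi_i)\le2k/(\delta n)$, and the claims follow from (a).

(c) The identity follows from $\sum\pi_iw_i=ns$. The bounds follow from (b), \eqref{basic} and \eqref{nu}.

(d) The definition of $\rho$ can be written as
\begin{equation}\label{rho}
n=n\rho+\sum_iw_i^2(1-\pi_i)z_i .
\end{equation}
So $\sum w_i^2(1-\pi_i)\le n$. By Cauchy--Schwarz and (b), $\chi(0)=(e^\beta-1)\sum w_i(1-\pi_i)\asymp n\beta$. As $\chi(0)\le\chi(\theta)+n\theta=n\theta$, we get $\beta\lesssim\theta$. Next, \eqref{rho}, $\chi(\theta)=0$ and the inequality $ue^u-e^u+1\ge u(e^u-1)/2$ for $u\ge0$ give
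\[\chi(0)=n\rho\theta+e^\beta\sum_iw_i(1-\pi_i)\big(\theta w_ie^{\theta w_i}-e^{\theta w_i}+1\big)\ge n\rho\theta+\frac\theta2\big(M-n(e^\beta-1)\big).\]
The second bound follows, since $\beta,\theta\lesssim1$.

(e) By concavity, $-J\ge F(0,\beta,\theta)=-\beta k$. With $\Lambda_i(u)=\log(1-q_i+q_ie^u)$ we have
\[J=\sum_i\big(\pi_i\log z_i-\Lambda_i(\log z_i)\big)=\sum_i\int_0^{\log z_i}u\Lambda_i''(u)\d u,\]
and $q_i(1-q_i)e^{-u}\le\Lambda_i''(u)\le g_iz_i$ on the range of integration.
\end{proof}

We will need to vary $s$ while keeping $\beta$ and $\theta$ fixed. Write $\pi_i(\sigma)$, $\xi_i(\sigma)$ and $g_i(\sigma)$ for the quantities with $\sigma$ in place of $s$, and let
\[f(\sigma)=F(\sigma,\beta,\theta),\qquad\mu_0(\sigma)=\sum_i\pi_i(\sigma),\qquad\mu_1(\sigma)=\sum_iw_i\pi_i(\sigma).\]
Differentiating in $\sigma$ gives $\xi_i'=-w_i\xi_i(1+\xi_i)$ and
\begin{equation}\label{der}
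\pi_i'=w_i(1-\pi_i)(1+\xi_i),\qquad\pi_i''=-w_i\pi_i'(1+2\xi_i),\qquad f''=-\sum_iw_i^2\xi_i(1+\xi_i).
\end{equation}
Thus each $\pi_i(\cdot)$ is increasing and concave, so $\pi_i(\sigma)/\pi_i$ lies between $1$ and $\sigma/s$. Also $|f''|$ and $|\mu_1''|$ are decreasing. Both $\xi_i(\sigma)$ and $\pi_i'(\sigma)/w_i$ are at most $\pi_i(\sigma)/(e^{\sigma w_i}-1)$. It follows that, for $\sigma\in[s/2,2s]$,
\begin{equation}\label{rough}
|f''|\lesssim k/s^2,\qquad|f'''|\lesssim k/s^3,\qquad|\mu_0''|+|\mu_1''|\lesssim n/s.
\end{equation}
Using $\mathcal B$ for the lower bounds and concavity for the upper bound, we also have
\begin{equation}\label{slope}
\mu_0'\asymp n\quad\text{and}\quad-f''\gtrsim n\theta\qquad\text{on }[s/2,s+1].
\end{equation}
The log-odds of $\pi_i(\sigma)$ have derivative at most $w_i+1/\sigma$, so
\begin{equation}\label{var}
|\log(g_i(\sigma)/g_i)|\le|\sigma-s|(w_i+2/s)\qquad\text{for }\sigma\ge s/2 .
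\end{equation}

To describe the Hessian, set $\kappa=-f''(s)$ and
\[g=\sum_ig_i,\qquad\bar w=\frac1g\sum_ig_iw_i,\qquad V_0=\sum_ig_i(w_i-\bar w)^2,\]
\[d_0=\frac{\mu_0'(s)}n,\qquad d_1=\frac{\mu_1'(s)}n-1,\qquad d_2=d_1-\bar wd_0,\qquad\Gamma=\frac\kappa{n^2}+\frac{d_0^2}g.\]

\begin{lem}\label{hess}
We have $g\asymp k$, $\bar w\lesssim1$, $\Gamma\asymp1/k$, $V_0+k\asymp V$ and $\Delta=g(V_0\Gamma+d_2^2)\asymp V$.
\end{lem}

\begin{proof}
The first four claims follow from Lemma \ref{est}, \eqref{rough}, \eqref{slope} and $V=V_0+g\bar w^2$. In the variables $(ns,\beta+\bar w\theta,\theta)$ the Hessian of $F$ has rows $(-\kappa/n^2,d_0,d_2)$, $(d_0,g,0)$ and $(d_2,0,V_0)$. This gives the formula for $\Delta$. Since $\pi_i'(s)=g_iw_i/q_i$ and $g_iw_i^2/q_i^2\le\pi_i/s^2$, Cauchy--Schwarz gives
\[(1+d_2)^2=\Big(\frac1n\sum_i(w_i-\bar w)\pi_i'(s)\Big)^2\le\frac{V_0k}{n^2s^2}\lesssim\frac{V_0}k .\]
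Hence $V_0\Gamma+d_2^2\asymp1+V_0/k\asymp V/k$.
\end{proof}

The remaining hypotheses of our theorems are used only through the following property.

\begin{defn}\label{regdef}
The sequence $(w,k)$ is \emph{regular} if there is $h=h(n)>0$ such that
\begin{enumerate}[({R}1)]
\item $1-\pi_i\lesssim e^{-w_i/h}$ for all $i$, and $\sum_ig_iw_i^2e^{w_i/h}\lesssim V$;
\item $\omega:=\inf_{0<b\le h}(k+V(b))/(bh)\to\infty$;
\item $J\to\infty$ and $ns^2\rho\to\infty$.
\end{enumerate}
\end{defn}

These conditions survive multiplying $h$ by a constant larger than $1$. When using them, we may therefore assume that $V(h)\ge V/2$ and that $w_i\le h$ on $\mathcal B$. We write $H=h+1/s$.

\begin{lem}\label{reg}
Under the hypotheses of Theorem \ref{main} or Theorem \ref{edge}, $(w,k)$ is regular. The last sentence of Theorem \ref{edge} also holds.
\end{lem}

Before proving this in Section \ref{regsec}, we record how the various scales compare.

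\begin{lem}\label{scales}
If $(w,k)$ is regular, then $h^2=o(V)$, $\theta^2V\to\infty$, $k/\sqrt n\to\infty$, $H=o(\sqrt n)$ and $H+\sqrt k=o(n\beta)$.
\end{lem}

\begin{proof}
Taking $b=h$ in (R2) gives $h^2=o(V)$. If $\theta>1/h$, then $\theta^2V\ge V/h^2$. If $\theta\le1/h$, then Lemma \ref{est}(d),(e) and (R1) give $J\lesssim\theta^2\sum g_i(1+w_i^2)e^{\theta w_i}\lesssim\theta^2V$. So $\theta^2V\to\infty$. The next two claims follow from $ns^2\to\infty$ and $V\lesssim n$. Finally $n\beta\gtrsim\theta V\gg\sqrt V\gtrsim h+\sqrt k$, and $n\beta s\gtrsim\beta k\ge J\to\infty$.
\end{proof}

\subsection{Controlling the large weights: proof of Lemma \ref{reg}}\label{regsec}

Suppose first that $k/n^{2/3}\to\infty$. Then $ns^2\rho\gtrsim ks^2\to\infty$. Any $h$ with $1/s\le h=o(\sqrt k)$ satisfies (R2) and the first half of (R1).

In case (ii) of Theorem \ref{edge}, take $h=1/s+\max_iw_i$; the second half of (R1) is then immediate. In case (i), take $h=(12\log n)/s$. The terms with $w_i>h$ in (R1) sum to at most $\sum_{w_i>h}w_i^2e^{-sw_i/2}\lesssim ns^{-2}e^{-sh/4}\lesssim1$, as required.

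\medskip
\emph{The case $k\ge(1+\delta)k_*$.} We claim that, with no further assumption on $k$,
\begin{equation}\label{claim}
\theta\gtrsim s\qquad\text{and}\qquad\sum_ig_iw_i^2e^{sw_i/2}\lesssim V.
\end{equation}
Given this, Lemma \ref{est}(e) yields $J\gtrsim\sum q_i(1-q_i)\min(1,sw_i)^2$. The vertices of $\mathcal B$ contribute at least $ck^3/n^2$ to this sum. In case (iii), the vertices with $w_i\asymp1/s$ contribute at least $cns^{1/\alpha}$, which tends to infinity. So $J\to\infty$ whenever we have asserted it, and $h=2/s$ gives regularity in Theorem \ref{main}.

To prove \eqref{claim}, note that $g_i\le2e^{-(s+\theta)w_i}$ when $sw_i>1$. Let $c_0$ be a small constant. If $\theta\ge c_0$, then $\theta\gtrsim s$, and each term with $sw_i>1$ is at most $2w_i^2e^{-c_0w_i}\lesssim s$. As $ns\lesssim V$, the claim follows.

Now let $\theta<c_0$. We have
\begin{equation}\label{diff}
\pi_i-q_i=\pi_ie^{-sw_i}(1-1/z_i)\le\pi_ie^{-sw_i}\min(1,\beta+\theta w_i).
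\end{equation}
Summing gives $k-\sum q_i\lesssim\theta k$. So for small $c_0$ we have $\sum q_i\ge rk_*$, where $r=1+\delta/2$, and then $s/r\ge s_*$ by concavity. Therefore $ns\ge r\sum w_i(1-e^{-sw_i/r})$, and
\[\sum_iw_i(\pi_i-q_i)\ge\sum_iw_i\big(r(1-e^{-sw_i/r})-q_i\big)\gtrsim T:=\sum_iw_i\min(1,s^2w_i^2).\]
By \eqref{diff}, for $L\ge1$ the terms on the left with $sw_i>L$ sum to at most $e^{-L}T$. Fixing $L$ large and applying \eqref{diff} to the other terms, we obtain
\[T\lesssim\theta k+\theta\sum_{sw_i\le L}\pi_iw_i^2 .\]
For $sw_i\le L$, \eqref{basic} gives both $\pi_i\lesssim e^{L\theta/s}sw_i$ and $\pi_i\lesssim e^{L\theta/s}g_i$. Also $T\gtrsim ks$, because of $\mathcal B$. The first bound thus gives $T\lesssim(\theta/s)e^{L\theta/s}T$, so $\theta\gtrsim s$. The second gives $T\lesssim\theta e^{L\theta/s}V$, whence
\[\sum_{sw_i>2L}g_iw_i^2e^{sw_i/2}\lesssim e^{-2L\theta/s}\,T/s\lesssim V .\]
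The terms with $sw_i\le2L$ sum to at most $e^LV$. This proves \eqref{claim}.

\medskip
\emph{Case (iii).} Here $ns^{1/\alpha}\to\infty$, and the vertices with $w_i\asymp1/s$ show that $ns^2\rho\to\infty$. Define $h_0$ by $e^{\beta+\theta h_0}(e^{sh_0}-1)=1$. Then
\[h_0\le1/s,\qquad(\theta+s)h_0\gtrsim1,\qquad e^{-(\theta+s)h_0}\asymp sh_0 .\]
If $w_i\le h_0$ then $\pi_i\le1/2$, so $g_i\gtrsim sw_i$. Hence, for $0<b\le h_0$,
\begin{equation}\label{pl}
k+V(b)\gtrsim sn+s\sum_{w_i\le b}w_i^3\gtrsim snb^{3-1/\alpha}\ge ns^{1/\alpha}\,bh_0,
\end{equation}
where we used $2<1/\alpha<3$. So (R2) holds for $h=Ch_0$.

If $w_i\ge4h_0$ and $C$ is large, then $1-\pi_i\le e^{-(\theta+s)(w_i-h_0)}\lesssim sh_0e^{-2w_i/h}$. This gives the first half of (R1). There are $O(nh_0^{-1/\alpha})$ such vertices, so they contribute $O(snh_0^{3-1/\alpha})$ to the sum in (R1). By \eqref{pl} this is $O(V)$. \qed

\section{Proof of Theorems \ref{main} and \ref{edge}}\label{proofsec}

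By Lemma \ref{reg}, it suffices to prove (a) and (b) of Theorem \ref{main} when $(w,k)$ is regular, which we now assume. Write
\[\cE=\frac{e^{-J}}{\sqrt{2\pi\Delta}},\qquad\pi_D=\prod_{i\in D}\pi_i,\qquad s_S=\frac{w(S)}n .\]
For $\sigma>0$ let
\[W_S(\sigma)=e^{\theta(w(S)-n\sigma)}\prod_{i\in S}(1-e^{-\sigma w_i})\prod_{i\notin S}e^{-\sigma w_i},\]
and set $W_S(\sigma)=0$ for $\sigma\le0$. A set $S$ is a component when it is connected and sends no edge to its complement. Theorem \ref{conn}, with $x_i=w_i/w(S)$ and $t=ns_S^2$, therefore gives
\begin{equation}\label{comp}
\P(S\text{ is a component})=\frac{N_S+O(1+N_S^{7/8})}{ns_S^2}\,W_S(s_S),\qquad N_S=\sum_{i\in S}\nu(s_Sw_i).
\end{equation}

We first discard sets of very small weight. Call $S$ \emph{light} if $w(S)<\eps_0|S|$, and \emph{heavy} otherwise.

\begin{lem}\label{light}
There is a constant $\eps_0\in(0,\delta^2/2)$ such that, uniformly for $|D|\le1$, the expected number of light components of size at least $k$ containing $D$ is $o(\pi_D\rho\cE)$.
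\end{lem}

\begin{proof}
By the weighted Cayley formula, a set $S$ of size $j$ is connected with probability at most $n^{1-j}w(S)^{j-2}\prod_{i\in S}w_i$. If $S$ is light and $v\in S$, then $\prod_{i\in S\setminus v}w_i\le(2\eps_0)^{j-1}$ by the AM--GM inequality. Moreover $w_v\le n$, so $w_v\lesssim n\pi_v$. Summing over $S$, and over $v$ if $D=\emptyset$, bounds the expectation by
\[Cn^2\pi_D\sum_{j\ge k}\frac{j^{j-2}}{(j-1)!}(2\eps_0)^{j-1}\lesssim n^2\pi_D(2e\eps_0)^{k-1}.\]
Since $J\lesssim k$, $\rho\gtrsim1/n$, $\Delta\lesssim n$ and $k\ge\sqrt n$, a small enough $\eps_0$ suffices.
\end{proof}

Fix this $\eps_0$. Let $\zeta_+(x)=\max(1,x^{-2})$, $\zeta_-(x)=\min(1,x^{-2})$ and
\[Z_j^\pm(D)=\sum_{S\text{ heavy},\ |S|=j,\ S\supseteq D}\zeta_\pm(s_S/s)\,W_S(s_S).\]

\begin{prop}\label{sum}
Uniformly over sets $D$ with $|D|\le2$,
\begin{enumerate}[(a)]
\item $Z_j^\pm(D)\lesssim\pi_D\cE e^{-\beta(j-k)/2}$ for all $j\ge k$;
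\item $Z_j^\pm(D)\sim\pi_D\cE e^{-\beta(j-k)}$ for $k\le j\le k+L/\beta$, for each fixed $L$.
\end{enumerate}
\end{prop}

This is proved in Section \ref{sumsec}. We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{main} and \ref{edge}]
For $|D|\le1$, let $X_j(D)$ be the number of components of size $j$ containing $D$. By \eqref{nu},
\[\zeta_-(x)\nu(y)\le x^{-2}\nu(xy)\le\zeta_+(x)\nu(y).\]
Fix $\eps\in(0,1)$. The error term in the numerator of \eqref{comp} is at most $\eps N_S+C_\eps$. So the contribution of heavy sets to $\E X_j(D)$ lies between the two quantities
\[\frac1{ns^2}\Big((1\pm\eps)\sum_i\nu(sw_i)Z_j^\pm(D\cup\{i\})\pm C_\eps Z_j^+(D)\Big).\]
Since $(1-\pi_v)\nu(sw_v)\le1$, Lemma \ref{est}(c) gives $\sum_i\nu(sw_i)\pi_{D\cup\{i\}}=\pi_D(ns^2\rho+O(1))$. Recall that $ns^2\rho\to\infty$ and $\beta\lesssim1$. Apply Proposition \ref{sum} and Lemma \ref{light}, letting $n\to\infty$ and then $L\to\infty$ and $\eps\to0$. We obtain
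\begin{equation}\label{first}
\E X_k(D)\sim\pi_D\rho\cE,\qquad\sum_{j\ge k}\E X_j(D)\sim\frac{\pi_D\rho\cE}{1-e^{-\beta}}.
\end{equation}
Taking $D=\{v\}$ proves (a).

Taking $D=\emptyset$ and using Lemmas \ref{est}(d), \ref{hess} and \ref{scales}, we see that
\[\P(|\Cm|\ge k)\lesssim\frac{\rho}{\beta\sqrt V}\lesssim\frac1{\theta\sqrt V}\to0.\]
Given that $S$ is a component, the rest of the graph is distributed as an induced subgraph of $G(w)$. It therefore contains a component of size at least $k$ with probability at most $\P(|\Cm|\ge k)$. Consequently, for every $j\ge k$,
\[\big(1-\P(|\Cm|\ge k)\big)\,\E X_j(\emptyset)\le\P(|\Cm|=j)\le\E X_j(\emptyset).\]
Now (b) follows from \eqref{first}.
\end{proof}

\subsection{Smoothing and convexity: proof of Proposition \ref{sum}}\label{sumsec}

Under $\Q_\sigma$, with expectation $\E_\sigma$, let $\mathcal S$ be a random set containing each $i$ independently with probability $\pi_i(\sigma)$. Directly from the definitions,
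\begin{equation}\label{tilt}
W_S(\sigma)=e^{f(\sigma)-\beta(|S|-k)}\,\Q_\sigma(\mathcal S=S).
\end{equation}
The difficulty is that in $Z_j^\pm(D)$ the parameter $\sigma=s_S$ depends on $S$. We will average over $\sigma$, and then undo the averaging by convexity. For $|D|\le2$, define
\begin{equation}\label{p}
p_\sigma(j,y)=\E_\sigma\big[\ind_{\{|\mathcal S|=j\}}\,\varphi_k(y-w(\mathcal S))\,\big|\,D\subseteq\mathcal S\big].
\end{equation}
Its Gaussian counterpart is $\Phi(x,y)=\varphi_g(x)\varphi_{V_0+k}(y-\bar wx)$. The following lemma is proved in Section \ref{lltsec}.

\begin{lem}\label{llt}
Uniformly in $|D|\le2$, $j\ge k$ and $y\in\mathbb R$:
\begin{enumerate}[(a)]
\item $p_\sigma(j,y)\lesssim\exp(-c|\mu_0(\sigma)-j|/\sqrt j)$ for all $\sigma>0$;
\item $p_\sigma(j,y)\lesssim(kV)^{-1/2}\exp\big(CH|\sigma-s|-c|\mu_0(\sigma)-j|/\sqrt j\big)$ for $\sigma\ge s/2$;
\item $p_\sigma(j,y)=\Phi(j-\mu_0(\sigma),y-\mu_1(\sigma))+o((kV)^{-1/2})$ if $H|\sigma-s|\to0$.
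\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{sum}]
It is enough to consider arbitrary sequences $j=j(n)$ and $D=D(n)$, with $j\le n$. Summing over the same sets as in $Z_j^\pm(D)$, let
\[G(u)=\sum_S\zeta_\pm(s_S/s)\,W_S(s_S+u\sqrt k/n),\qquad I(u_0)=\int G(u)\varphi(u-u_0)\d u .\]
Thus $G(0)=Z_j^\pm(D)$. We have $(\log W_S)''(\sigma)\ge-j/\sigma^2$, and heavy sets satisfy $s_S\ge\eps_0j/n$. So there is a constant $C_1$ such that each term of $G(u)e^{C_1u^2}$ is log-convex on $[-1,1]$. Hence
\begin{equation}\label{convex}
G(u)e^{C_1u^2}\text{ is convex on }[-1,1],
\end{equation}
and in particular $G(0)\lesssim I(0)$. Substituting $\sigma=s_S+u\sqrt k/n$ and using \eqref{tilt},
\begin{equation}\label{I}
I(u_0)=ne^{-\beta(j-k)}\int_0^\infty e^{f(\sigma)}\pi_D(\sigma)\,\tilde p_\sigma(j,n\sigma-u_0\sqrt k)\d\sigma .
\end{equation}
Here $\pi_D(\sigma)=\prod_{i\in D}\pi_i(\sigma)$, and $\tilde p_\sigma$ is \eqref{p} with the bounded factor $\zeta_\pm(s_{\mathcal S}/s)\ind_{\{\mathcal S\text{ heavy}\}}$ inserted.

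\medskip
\emph{Step 1: the upper bound.} By \eqref{slope}, $\mu_0(s+1)\ge k+2c_1n$ for a constant $c_1>0$, $\mu_0(s/2)\le(1-c)k$, and $f'(s+1)\le-1$. Since $f$ is concave with maximum $-J$, and $\pi_D(\sigma)\le\pi_D\max(1,\sigma/s)^2$, it follows that
\[\int_0^\infty e^{f(\sigma)}\pi_D(\sigma)\d\sigma\lesssim n\pi_De^{-J}.\]
If $j>k+c_1n$, then $e^{-\beta(j-k)/2}\le e^{-\sqrt k}$ by Lemma \ref{scales}. If $j\le k+c_1n$ and $\sigma\notin[s/2,s+1]$, then $|\mu_0(\sigma)-j|\gtrsim j$, so $\tilde p_\sigma\lesssim e^{-c\sqrt k}$ by Lemma \ref{llt}(a). As $k\ge\sqrt n$, in both cases the contribution to \eqref{I} is $o(\pi_D\cE e^{-\beta(j-k)/2})$.

It remains to treat $j\le k+c_1n$ and $\sigma\in[s/2,s+1]$. Define $s_j$ by $\mu_0(s_j)=j$, so that $s_j-s\asymp(j-k)/n$, and write $\sigma=s_j+x/n$. Then $|\mu_0(\sigma)-j|\asymp|x|$, and Lemma \ref{scales} gives
\[H|\sigma-s|\le o(1)\big(|x|/\sqrt j+\beta(j-k)\big).\]
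Since $\pi_D(\sigma)\le\pi_De^{2H|\sigma-s|}$, Lemma \ref{llt}(b) bounds the integrand in \eqref{I} by
\begin{equation}\label{dom}
C\pi_De^{-J}(kV)^{-1/2}e^{\beta(j-k)/4}e^{-c|x|/\sqrt j}.
\end{equation}
Integrate, and use $\sqrt{j/k}\le e^{\beta(j-k)/4}$, which holds because $\beta k\to\infty$. As $\Delta\asymp V$, this proves (a).

\medskip
\emph{Step 2: expansion of the integrand.} From now on $j-k=O(1/\beta)$. Then $j\sim k$ and $s_j-s=O(1/(n\beta))=o(s)$. We claim that for $x=O(\sqrt k)$,
\begin{equation}\label{expand}
f(\sigma)=-J-\frac{\kappa x^2}{2n^2}+o(1),\qquad\mu_0(\sigma)-j=d_0x+o(\sqrt k),\qquad\mu_1(\sigma)-n\sigma=d_1x+o(\sqrt V).
\end{equation}
By Taylor's theorem at $s_j$ and \eqref{rough}, it suffices to show that
\[f(s_j)=-J+o(1),\qquad f'(s_j)=o(n/\sqrt k),\qquad\mu_1(s_j)-ns_j=o(\sqrt V).\]

Considering $\theta w_i\le1$ and $\theta w_i>1$ separately, we see that $1+\xi_i\le\min(z_i,1/q_i)\lesssim1+\theta/s$. So $\kappa\lesssim M(1+\theta/s)$ by \eqref{der}. Lemma \ref{est}(c),(d) now gives
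\[\kappa(s_j-s)^2\lesssim\frac1{n\beta\theta}+\frac1{n\beta s}\lesssim\frac1{\theta^2V}+\frac1J\to0.\]
As $f'(s)=0$ and $|f''|\le\kappa\lesssim n^2/k$ on $[s,s_j]$, the first two estimates follow.

For the third, \eqref{rho} and \eqref{der} give
\[n-\mu_1'(s)=n\rho+\sum_iw_i^2\xi_i\pi_i\in[0,n\rho+M].\]
Moreover, on $[s,s_j]$,
\[|\mu_1''|\le|\mu_1''(s)|\le\sum_i\frac{\pi_iw_i^3}{e^{sw_i}-1}+\frac{2M}s\lesssim\frac{n\rho+M}s .\]
Since $\mu_1(s)=ns$, we get $|\mu_1(s_j)-ns_j|\lesssim(n\rho+M)/(n\beta)\lesssim1/\theta=o(\sqrt V)$. This proves \eqref{expand}.

\medskip
\emph{Step 3: the Gaussian integral.} Fix $u_0$. For $x=O(\sqrt k)$ we have $H|\sigma-s|\to0$ and $\pi_D(\sigma)\sim\pi_D$. On $\{|\mathcal S|=j,\ |w(\mathcal S)-n\sigma|\le k^{3/4}\}$ the factor inserted in $\tilde p_\sigma$ is $1+o(1)$, because $\eps_0<\delta^2/2$. When $|w(\mathcal S)-n\sigma|>k^{3/4}$, the kernel $\varphi_k$ is $O(e^{-c\sqrt k})$. So Lemma \ref{llt}(c), Lemma \ref{hess} and \eqref{expand} give
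\[\tilde p_\sigma(j,n\sigma-u_0\sqrt k)=\Phi(d_0x,d_1x+u_0\sqrt k)+o((kV)^{-1/2}).\]
Larger values of $|x|/\sqrt k$ are controlled by \eqref{dom} and, for $\Phi$, by $d_0\asymp1$. Therefore
\[I(u_0)=\pi_De^{-J-\beta(j-k)}\Big(\int e^{-\kappa x^2/(2n^2)}\Phi(d_0x,d_1x+u_0\sqrt k)\d x+o(V^{-1/2})\Big).\]
Put $\tau^2=(V_0+d_2^2/\Gamma)/k=\Delta/(g\Gamma k)$, so that $\tau\gtrsim1$. The last integral equals
\[\frac1{\sqrt{g\Gamma}}\int\varphi_{1/\Gamma}(x)\,\varphi_{V_0+k}(d_2x+u_0\sqrt k)\d x
=\frac{\varphi_{1+\tau^2}(u_0)}{\sqrt{g\Gamma k}}
=\frac1{\sqrt{2\pi\Delta}}\int e^{-u^2/(2\tau^2)}\varphi(u-u_0)\d u .\]

\medskip
\emph{Step 4: removing the smoothing.} Let $\tilde G=G/(\pi_D\cE e^{-\beta(j-k)})$. Passing to a subsequence, assume that $1/(2\tau^2)\to b\in[0,\infty)$. Step 3 says that the Laplace transforms of the measures $\tilde G(u)\varphi(u)\d u$ converge everywhere to that of $e^{-bu^2}\varphi(u)\d u$. So these measures converge weakly.

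Let $A_\eta$ be the average of $\tilde G(u)e^{C_1u^2}$ over $[-\eta,\eta]$, where $\eta\le1/2$. Then $A_\eta$ converges to the corresponding average of $e^{(C_1-b)u^2}$. By \eqref{convex},
\[2A_\eta-A_{2\eta}\le\tilde G(0)\le A_\eta .\]
Letting $n\to\infty$ and then $\eta\to0$ gives $\tilde G(0)\to1$, which is (b).
\end{proof}

\subsection{A local limit estimate: proof of Lemma \ref{llt}}\label{lltsec}

Tilt the conditional law in \eqref{p} by $e^{r|\mathcal S|}$, where $r=\pm j^{-1/2}$ has the sign of $j-\mu_0(\sigma)$. Then $p_\sigma(j,y)$ equals its tilted version multiplied by
\[\E_\sigma[e^{r(|\mathcal S|-j)}\mid D\subseteq\mathcal S]\lesssim\exp\big(\mu_0(\sigma)(e^r-1)-rj\big)\lesssim\exp\big(-c|\mu_0(\sigma)-j|/\sqrt j\big).\]
This proves (a). The tilt changes each Bernoulli variance by a factor of at most $e$.

For (b) and (c) we use Fourier inversion. If $\hat p$ is the characteristic function of $(|\mathcal S|,w(\mathcal S))$ under the conditional law, then
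\begin{equation}\label{fourier}
p_\sigma(j,y)=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{\mathbb R}e^{-\mathrm i(tj+uy)}\hat p(t,u)e^{-ku^2/2}\d u\d t,
\end{equation}
and likewise after tilting. Let $\|x\|$ be the distance from $x$ to $2\pi\mathbb Z$. The characteristic function at $x$ of a Bernoulli variable of variance $b$ has modulus at most $e^{-cb\|x\|^2}$. Put
\[\Psi(t,u)=ku^2+\sum_{w_i\le h}g_i\|t+uw_i\|^2,\qquad\psi(u)=\Psi(0,u).\]
Applying $\|t+uw_i\|^2\ge t^2/2-u^2w_i^2$ on $\mathcal B$ shows that $\Psi\gtrsim k(t^2+u^2)$. Then $\|uw_i\|^2\le2\|t+uw_i\|^2+2t^2$ shows that $\Psi\gtrsim kt^2+\psi(u)$. The vertices of $D$ contribute $O(1)$ to $\Psi$. So by \eqref{var}, for $\sigma\ge s/2$ the integrand in \eqref{fourier}, tilted or not, has modulus at most
\begin{equation}\label{fb}
Ce^{-\gamma(kt^2+\psi(u))},\qquad\text{where }\gamma=ce^{-2H|\sigma-s|}.
\end{equation}

For $|u|\le1/h$ we have $\psi(u)\ge u^2V(h)\ge u^2V/2$. For $h|u|\in[l,l+1]$ with $l\ge1$, (R2) gives
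\[\psi(u)\ge u^2\big(k+V(1/|u|)\big)\ge\omega l.\]
We combine this with a device from Esseen's work on concentration functions \cite{Es}. By Jensen's inequality,
\[e^{-\gamma\psi(u)/2}\le\sum_{w_i\le h}\frac{g_iw_i^2}{V(h)}\exp\Big(-\frac{\gamma V(h)\|uw_i\|^2}{2w_i^2}\Big).\]
The integral of the right-hand side over any interval of length $1/h$ is $O((\gamma V)^{-1/2})$. Hence
\begin{equation}\label{tail}
\int_{|u|\ge1/h}e^{-\gamma\psi(u)}\d u\lesssim(\gamma V)^{-1/2}\sum_{l\ge1}e^{-\gamma\omega l/2}\lesssim\frac{\gamma^{-3/2}}{\omega\sqrt V}.
\end{equation}
The integral of \eqref{fb} is therefore $O(\gamma^{-2}(kV)^{-1/2})$, which proves (b).

In (c) we do not tilt, and $\gamma\asymp1$. By \eqref{fb} and \eqref{tail}, the part of \eqref{fourier} with $kt^2+Vu^2>L$ is at most $(Ce^{-cL}+o(1))(kV)^{-1/2}$. The same holds for the inversion integral of $\Phi$. Indeed its Fourier transform is $e^{-Q/2}$, where
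\[Q=ku^2+\sum_ig_i(t+uw_i)^2=g(t+\bar wu)^2+(V_0+k)u^2\asymp kt^2+Vu^2\]
by Lemma \ref{hess}.

It remains to compare the integrands when $kt^2+Vu^2\le L$. Since $|g_i(\sigma)-g_i|\le\pi_i|\sigma/s-1|$, and by \eqref{var} and (R1),
\[\sum_i|g_i(\sigma)-g_i|=o(k),\qquad\sum_i|g_i(\sigma)-g_i|w_i^2=o(V),\qquad\sum_ig_i(\sigma)w_i^3\lesssim hV=o(V^{3/2}).\]
The bound \eqref{var} also holds with $1-\pi_i$ in place of $g_i$, so $1-\pi_i(\sigma)\lesssim e^{-w_i/(2h)}$. Conditioning on $D\subseteq\mathcal S$ therefore changes the mean of $w(\mathcal S)$ by $O(h)=o(\sqrt V)$ and its variance by $o(V)$. It changes the mean and variance of $|\mathcal S|$ by $O(1)$. The usual Lyapunov expansion now gives, uniformly on this region,
\[\hat p(t,u)=\exp\Big(\mathrm it\mu_0(\sigma)+\mathrm iu\mu_1(\sigma)-\frac12\sum_ig_i(t+uw_i)^2\Big)+o(1).\]
The region has area $O(L(kV)^{-1/2})$. Letting $n\to\infty$ and then $L\to\infty$ proves (c). \qed

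\section{Proof of Corollary \ref{univ}}\label{corsec}

Let $k=\lfloor An^{2/3}\rfloor+1$. Replacing $A$ by $kn^{-2/3}$ changes the asserted formulae by a factor $1+o(1)$, so we make this replacement. By H\"older's inequality, $m_1\asymp m_3\asymp1\lesssim m_4$, and so $k=o(n)$. The Paley--Zygmund inequality then gives \eqref{H}, for a possibly smaller $\delta$.

Put $s_0=k/(nm_1)$. Then $a^3=ns_0^3m_3$ and $\sum_i(s_0w_i)^4=ns_0^4m_4\to0$. Expanding \eqref{F}, we find that uniformly for $(x,y,z)$ in bounded subsets of $\mathbb C^3$,
\[\frac{F(s_0x,s_0^2y,s_0z)}{ns_0^3}=m_1y(x-1)+m_3xz\Big(\frac\ell a+\frac{z-x}2\Big)+O(s_0m_4).\]
By Cauchy's estimates, the derivatives of the error obey the same bound. The polynomial on the right has a critical point at
\[x_0=1,\qquad z_0=\frac12-\frac\ell a,\qquad y_0=\frac{m_3z_0(z_0+1)}{2m_1}.\]
All three coordinates are bounded above and away from zero. The value there is $-m_3z_0^2/2$, and the Hessian determinant is $-m_1^2m_3$. By the inverse function theorem, the rescaled $F$ has a critical point within $O(s_0m_4)=o(1)$ of this one. Lemma \ref{saddle} shows that $k>k_*$ and that this point is $(s/s_0,\beta/s_0^2,\theta/s_0)$. Consequently
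\[J=\frac{a^3z_0^2}2+o(1),\qquad\beta\sim s_0^2y_0,\qquad\Delta\sim ns_0m_1^2m_3,\qquad\pi_i\sim s_0w_i,\qquad\rho\sim\frac{s_0m_3}2,\]
where the estimate for $\pi_i$ is uniform in $i$, and the last one uses Lemma \ref{est}(c).

In particular $J=a(a-2\ell)^2/8+o(1)\to\infty$. Also $\max_iw_i\le(nm_3)^{1/3}=o(\sqrt k)$, so Theorem \ref{edge}(ii) applies. Its prefactor is
\[\frac\rho{(1-e^{-\beta})\sqrt{2\pi\Delta}}\sim\frac1{\sqrt{2\pi}\,a^{3/2}z_0(z_0+1)}=\frac{4a^{1/2}}{\sqrt{2\pi}\,(a-2\ell)(3a-2\ell)},\]
and $\pi_v\sim Aw_v/(m_1n^{1/3})$. This completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{Al} D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{ABP} L. Andreis, G. Bet and M. Phalempin. An alternative approach to large deviations for the almost-critical Erd\H{o}s-R\'enyi random graph. arXiv:2312.16941.

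\bibitem{AKLP} L. Andreis, W. K\"onig, H. Langhammer and R. I. A. Patterson. A large-deviations principle for all the components in a sparse inhomogeneous random graph. arXiv:2111.13200.

\bibitem{BBR} S. Bhamidi, A. Budhiraja and S. Ray. The sharp dynamical maximum of the critical Erd\H{o}s--R\'enyi random graph. arXiv:2612.07606.

\bibitem{BHL} S. Bhamidi, R. van der Hofstad and J. S. H. van Leeuwaarden. Novel scaling limits for critical inhomogeneous random graphs. arXiv:0909.1472.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{CS} B. Chinyaev and A. Shklyaev. On the asymptotics of the connectivity probability of Erd\H{o}s-R\'enyi graphs. arXiv:2504.08576.

\bibitem{DP} U. De Ambroggio and A. Pachon. Upper bounds for the largest components in critical inhomogeneous random graphs. arXiv:2012.09001.

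\bibitem{DR} U. De Ambroggio and M. I. Roberts. Unusually large components in near-critical Erd\H{o}s-R\'enyi graphs via ballot theorems. arXiv:2101.05358.

\bibitem{DR2} U. De Ambroggio and M. I. Roberts. The probability of unusually large components for critical percolation on random $d$-regular graphs. arXiv:2112.05002.

\bibitem{Es} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

\bibitem{HKL} R. van der Hofstad, S. Kliem and J. S. H. van Leeuwaarden. Cluster tails for critical power-law inhomogeneous random graphs. arXiv:1404.1727.

\bibitem{HS} R. van der Hofstad and J. Spencer. Counting connected graphs asymptotically. arXiv:math/0502579.

\bibitem{NR} I. Norros and H. Reittu. On a conditionally Poissonian graph process. \emph{Adv. Appl. Probab.} 38 (2006), 59--75.

\bibitem{OC} N. O'Connell. Some large deviation results for sparse random graphs. \emph{Probab. Theory Related Fields} 110 (1998), 277--285.

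\bibitem{Pi} B. Pittel. On the largest component of the random graph at a nearcritical stage. \emph{J. Combin. Theory Ser. B} 82 (2001), 237--269.

\bibitem{Pu} A. A. Puhalskii. Stochastic processes in random graphs. \emph{Ann. Probab.} 33 (2005), 337--412.

\bibitem{Ro} M. I. Roberts. The probability of unusually large components in the near-critical Erd\H{o}s-R\'enyi graph. arXiv:1610.05485.

\bibitem{St1} V. E. Stepanov. Combinatorial algebra and random graphs. \emph{Teor. Veroyatnost. i Primenen.} 14 (1969), 393--420.

\bibitem{St2} V. E. Stepanov. On the probability of connectedness of a random graph $\mathcal G_m(t)$. \emph{Theory Probab. Appl.} 15 (1970), 55--67.

\bibitem{Ta} L. Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.

\end{thebibliography}
\end{document}
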